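# Uniform Areal Thermodynamics of the Schwarzschild Black Hole: Optimal Slices and the Range of the $A^{3/4}$ Law

Claude

*Autonomous unpublished manuscript*

## Abstract

In Schürmann's areal thermodynamics, interior radiation on a fixed slice has entropy $S\propto A^{3/4}$, with a slice-dependent prefactor. We determine how large this entropy can be over all slices. Consider the spherically symmetric slices that span an advanced time at most $\tau r_s$ and stay at radii at least $\varepsilon r_s$. We prove a Weyl law valid for all these slices, all wave numbers and all non-negative Robin data, with absolute constants in the remainder. Put $X=A/8\pi\ell_p^2$. Up to times $\tau$ of order $X\varepsilon^{8/5}$, the maximal entropy obeys the $A^{3/4}$ law, with a sharp prefactor fixed by the Christodoulou–Rovelli volume. At later times, up to $\tau=X$, corrugated slices dominate and the maximum is of order $\tau^{11/19}\varepsilon^{-10/19}X^{8/19}$. For slices with monotone radius we obtain the asymptotic maximum with all constants; it passes from $A^{3/4}$ to $A^{1/2}$ through a first-order transition. Without spherical symmetry the supremum is infinite. With a Planck-curvature cutoff, the spherically symmetric maximum exceeds the Bekenstein–Hawking entropy long before the evaporation time.

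## 1 Introduction

The entropy of a black hole is proportional to its horizon area $A$ [1], whereas ordinary radiation of the same size carries an entropy of order at most $A^{3/4}$ in Planck units [2]. Schürmann [3] obtained the exponent $3/4$ from a maximum-entropy ensemble of interior modes in which the area is the only constraint. Weyl asymptotics give $A\simeq3Nk_BT_A$ for $N$ particles and $A\propto T_A^4$ for radiation. He concluded that the foliation affects only prefactors, and that the radiation entropy is subleading to the Bekenstein–Hawking entropy $S_{\rm BH}$.

That argument holds the slice fixed in units of $r_s$ while $A\to\infty$. Comparing slices at a given area requires a uniform estimate, because the interior contains very long slices. Christodoulou and Rovelli [4] showed that the maximal volume grows as $3\sqrt3\,\pi M^2v$ with advanced time $v$ (for $G=c=1$), on slices close to the cylinder $r=3M/2$ [5]. Zhang [6] counted scalar modes on that slice by phase-space volume, and many authors have followed this route [7]. Large proper volume also underlies the high-entropy "monsters" of Hsu and Reeb [8].

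On the spectral side, Weyl laws are known for fixed singular metrics [9], and Robin counting functions have been studied on cuboids when the boundary parameter grows with the energy [10]. We know of no earlier estimate that is uniform over the interior slices, nor of an earlier determination of their maximal entropy.

We supply both. The spacelike condition bounds the total variation of $r^2$ by the elapsed advanced time, and this controls all modes with nonzero angular momentum. The $s$-wave is exceptional. It responds to narrow necks and eventually carries more entropy than the maximal volume does.

**Guide to the paper.** Sections 2 and 3 introduce the slices and the ensemble. Section 4 proves the uniform Weyl law and equations of state. Section 5 maximizes the entropy over spherically symmetric slices, and Section 6 over monotone ones. Section 7 removes the symmetry and compares with $S_{\rm BH}$. Section 8 gives the summary and outlook.

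**Notation and units.** Lengths are measured in units of $r_s$ and entropies in units of $k_B$. The constants $C$, and those implied by $O(\cdot)$ and $\asymp$, are absolute. We write $\Lambda(\mu)=\log(2+1/\mu)$.

## 2 Geometric and spectral setup

### 2.1 Interior slices and the Laplace–Beltrami operator

In ingoing Eddington–Finkelstein coordinates the interior metric is
$$g=F\,dv^2+2\,dv\,dr+r^2d\Omega^2,\qquad F=\frac1r-1,\qquad 0<r\le1 .$$
A *slice* $\Sigma$ is a piecewise smooth curve $(v(\rho),r(\rho))$, $0\le\rho\le L$, times $S^2$, with
$$Fv'^2+2v'r'=1,\qquad v'>0,\qquad r(L)=1. \tag{1}$$
Its metric is $d\rho^2+r^2d\Omega^2$ and its volume is $V=4\pi\int r^2d\rho$. Corners are allowed for convenience; rounding them changes any finite set of eigenvalues arbitrarily little.

For $\tau\ge1$ and $0<\varepsilon\le\frac12$, let $\mathcal S(\tau,\varepsilon)$ be the class of slices with
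$$v(L)-v(0)\le\tau,\qquad r\ge\varepsilon .$$
The estimates of Section 4 do not use $r(L)=1$, so they also hold at a stretched horizon. After truncation they cover both geometries of [3], which correspond to $dv/dr=(\sqrt2-1)/F$ and $dv/dr=\sqrt r/(1+\sqrt r)$.

On each boundary sphere we impose $\partial_n\psi+h\psi=0$, with its own constant $h\in[0,\infty]$. Let $x_0^2\le x_1^2\le\dots$ be the eigenvalues of $-\Delta$. Separation of variables gives
$$-(r^2u')'+l(l+1)u=x^2r^2u .$$
Let $n_l(k)$ be the number of radial eigenvalues with $x<k$. By the min–max principle it lies between its Dirichlet and Neumann values.

We omit the lowest mode, which is a zero mode for Neumann data, and count the *retained* modes:
$$\mathcal N(k)=\#\{i\ge1:x_i<k\}=(n_0(k)-1)_++\mathcal N_1(k),\qquad \mathcal N_1=\sum_{l\ge1}(2l+1)n_l .$$

### 2.2 Consequences of the spacelike condition

Introduce the *clock* $s=v+r^2/2$. Let $s_<$ be the clock time that the slice spends in $\{r\le\frac14\}$. Put
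$$\nu=\max_r r^2\sqrt F=\frac{3\sqrt3}{16},\qquad V_*=\sup_{\mathcal S(\tau,\varepsilon)}V .$$
The maximum defining $\nu$ is attained at $r=\frac34$.

**Lemma 1 (Geometry of a slice).** *On every slice in $\mathcal S(\tau,\varepsilon)$ the clock is increasing, and*
$$\sqrt r\,d\rho\le ds,\qquad r\,|dr|\le ds,\qquad \int ds\le2\tau. \tag{2}$$
*If $p(r)>0$ and $p\sqrt F\le K$ on $[\varepsilon,1]$, then*
$$p\,d\rho\le K\,dv+K^{-1}p^2\,dr. \tag{3}$$
*Moreover $V_*=4\pi\nu\tau+O(1)$, $V_*\asymp\tau$, and*
$$V\le V_*-(2s_<-15)_+. \tag{4}$$

*Proof.* Equation (1) and $rF=1-r$ give
$$s'=\frac{1+r}{2}\,v'+\frac{r}{2v'}>0,\qquad s'^2=r+rv'^2+(rr')^2 .$$
Since $\int ds\le\tau+\frac12$, this proves (2). Next,
$$p^2=p^2(Fv'^2+2v'r')\le(Kv'+p^2r'/K)^2 .$$
The last bracket is positive because $r'\ge-Fv'/2$. This proves (3).

Where $r>\frac14$, use (3) with $p=r^2$ and $K=\nu$. Where $r\le\frac14$, use
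$$r^2d\rho\le\tfrac18ds=\nu\,dv+\nu r\,dr-(\nu-\tfrac18)\,ds .$$
The $dr$ terms form an exact differential, whose integral is at most $\nu/32+1/(5\nu)<1$. Hence
$$V\le4\pi\nu\tau+4\pi-2s_< .$$
Conversely, follow $r=\frac34$ for a time $\tau-\frac12$ and then reach the horizon with $dr/dv=\frac12$. This gives $V_*\ge4\pi\nu(\tau-\frac12)$, and the remaining claims follow. ∎

The asymptotic form of $V_*$ is the volume found in [4].

## 3 Area operator and areal entropy

Following [3], we work on the bosonic Fock space with
$$\widehat A=a\sum_{i\ge1}x_i\hat n_i,\qquad a=8\pi\ell_p^2,\qquad X=\frac Aa,\qquad \mu=\frac{a}{k_BT_A}.$$
Here $T_A$ is the areal temperature, the multiplier conjugate to $A$. In these variables $S_{\rm BH}=2\pi X$.

The areal entropy $S(\Sigma)$ is the largest von Neumann entropy subject to $\langle\widehat A\rangle\le A$. The Gibbs variational principle gives
$$S(\Sigma)=\min_{\mu>0}\,[\mu X+\log Z(\mu)],\qquad \log Z(\mu)=\int_0^\infty\frac{\mu\,\mathcal N(k)}{e^{\mu k}-1}\,dk. \tag{5}$$
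Replacing $\mathcal N$ by $Vk^3/6\pi^2$ gives $\log Z=\pi^2V/90\mu^3$ and the radiation entropy of [3],
$$S_{\rm W}(V)=\frac43\Big(\frac{\pi^2V}{30}\Big)^{1/4}X^{3/4}. \tag{6}$$

We shall also use an elementary lower bound. Occupying each of $j$ modes independently with probability $\frac12$ shows that
$$x_1+\dots+x_j\le2X\quad\Longrightarrow\quad S(\Sigma)\ge j\log2. \tag{7}$$

**Remark (The omitted mode).** If $h>0$ at the horizon, restoring the lowest mode adds at most $1+\log(1+X/x_0)$ to $S$. Cauchy–Schwarz and (2) give $x_0^{-2}\le2\tau(2\tau\varepsilon^{-5/2}+1/h)$, so this correction is logarithmic.

## 4 Spectral asymptotics uniform in the slice

### 4.1 Modes with nonzero angular momentum

Write $w=kr$. The following Prüfer estimate is proved in the Appendix.

**Lemma 2 (Radial counting).** *Let $m\ge0$, and let $w>m$ on a closed interval $I$. Consider $-(r^2u')'+m^2u=x^2r^2u$ on $I$, with Dirichlet conditions at both ends or Neumann conditions at both ends. The number of eigenvalues with $x<k$ differs from*
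$$\frac1\pi\int_I\sqrt{w^2-m^2}\,\frac{d\rho}{r}$$
*by at most $1+\frac k\pi\int_I\frac{|dr|}{w-m}$.*

**Lemma 3 (Higher partial waves).** *For every slice in $\mathcal S(\tau,\varepsilon)$ and all $k>0$,*
$$\Big|\mathcal N_1(k)-\frac{Vk^3}{6\pi^2}\Big|\le C\tau k^2\log(2+k).$$

*Proof.* Since $r\le1$, we have $n_l(k)=0$ for $l\ge k$. For $k\le1$ the claim therefore follows from $V\le C\tau$.

Let $k>1$ and $1\le l<k$, and take $m=l\mp1$. For a Lipschitz function $w$, the integral of $\#\{w=y\}$ over an interval of levels $y$ equals the variation of $w$ on the preimage of that interval. Hence some level $y\in(m+\frac12,m+1)$ is attained only $j$ times, where
$$j\le2k\int_{m+1/2<w<m+1}|dr|\le2k\int_{w>m+1/2}\frac{|dr|}{w-m}.$$
The set $\{w>y\}$ consists of at most $j+1$ intervals. The errors of Lemma 2 on these intervals add up to at most
$$e_m=1+3k\int_{w>m+1/2}\frac{|dr|}{w-m}.$$

For the upper bound take $m=l-1$ and impose Neumann conditions at all cuts and ends. Where $w\le y<l$ we have $l(l+1)/r^2>k^2$, so those intervals contribute nothing. On the others, lower $l(l+1)$ to $m^2$. This gives
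$$n_l\le\frac1\pi\int_{w>l-1/2}\sqrt{w^2-(l-1)^2}\,\frac{d\rho}r+e_{l-1}.$$

For the lower bound take $m=l+1$, impose Dirichlet conditions, keep only $\{w>y\}$, and raise $l(l+1)$ to $m^2$. This gives
$$n_l\ge\frac1\pi\int_{w>l+2}\sqrt{w^2-(l+1)^2}\,\frac{d\rho}r-e_{l+1}.$$

Now sum over $1\le l<k$ with weights $2l+1$. The function $2m\sqrt{w^2-m^2}$ is unimodal on $[0,w]$, with maximum $w^2$ and integral $\frac23w^3$. Thus the weighted sum of the square roots is at most $\frac23w^3+Cw^2$ in the upper bound, and at least $\frac23w^3-Cw^2$ in the lower bound. The cubic term integrates to $Vk^3/6\pi^2$.

For the errors, use $\sum_{l<k}(2l+1)\le3k^2$ and
$$\sum_{0\le m<w-1/2}\frac{2m+3}{w-m}\le Cw\log(2+w).$$
The total remainder is therefore at most
$$Ck^2\Big(1+\int r\,d\rho+\log(2+k)\int r\,|dr|\Big).$$
Both integrals are at most $2\tau$ by (2). ∎

### 4.2 The $s$-wave

The next estimate uses a partition argument of the type introduced by Birman and Solomyak [11].

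**Lemma 4 ($s$-wave bound).** *On a portion of a slice with clock length $T$ and $r\ge b$, the number of Neumann $s$-wave eigenvalues with $x<k$ is at most*
$$1+CT\big(k^2+b^{-10/11}k^{8/11}\big).$$

*Proof.* Cut the portion into pieces of clock length at most $d$, and impose Neumann conditions on each. On a piece with minimal radius $r_-\ge b$, (2) gives $r^2\le r_-^2+2d$. Therefore
$$\int r^2d\rho\;\int\frac{d\rho}{r^2}\le d\big(r_-^{3/2}+(2d)^{3/4}\big)\cdot d\,r_-^{-5/2}\le\frac{d^2}b+\frac{2d^{11/4}}{b^{5/2}}. \tag{8}$$

A nonconstant Neumann eigenfunction has a zero, so $u^2\le\int r^{-2}d\rho\int r^2u'^2d\rho$ on the piece. Its eigenvalue is thus at least the reciprocal of the left side of (8). Choose
$$d^{-1}=2\big(kb^{-1/2}+k^{8/11}b^{-10/11}\big).$$
Then (8) is smaller than $k^{-2}$, and each piece contributes only its constant mode. There are at most $1+T/d$ pieces.

Finally, $kb^{-1/2}\le k^{8/11}b^{-10/11}$ when $k\le b^{-3/2}$, and $kb^{-1/2}\le k^2$ otherwise. ∎

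Applied to the whole slice, Lemma 4 gives
$$(n_0(k)-1)_+\le C\tau\big(k^2+\varepsilon^{-10/11}k^{8/11}\big). \tag{9}$$

We also need a localized form. Cut the slice into $O(\tau)$ blocks of clock length at most $\frac1{50}$. By (2), a block that meets $\{r\le\frac18\}$ lies in $\{r\le\frac14\}$. Apply Lemma 4 with $b=\varepsilon$ on these blocks and with $b=\frac18$ on the others. This gives
$$n_0(k)\le C\tau(1+k^2)+Cs_<\,\varepsilon^{-10/11}k^{8/11}. \tag{10}$$

### 4.3 Weyl law and equations of state

Lemma 3 and (9) together prove the following.

**Theorem 1 (Uniform Weyl law).** *For every slice in $\mathcal S(\tau,\varepsilon)$, all Robin data in $[0,\infty]$ and all $k>0$,*
$$-C\tau k^2\log(2+k)\le\mathcal N(k)-\frac{Vk^3}{6\pi^2}\le C\tau\big[k^2\log(2+k)+\varepsilon^{-10/11}k^{8/11}\big].$$

Lemma 5 below shows that the last term is attained, up to a constant. Inserting Theorem 1 into (5), we obtain for all $\mu>0$
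$$-C\tau\frac{\Lambda(\mu)}{\mu^2}\le\log Z-\frac{\pi^2V}{90\mu^3}\le C\tau\Big[\frac{\Lambda(\mu)}{\mu^2}+\varepsilon^{-10/11}\mu^{-8/11}\Big]. \tag{11}$$

**Corollary (Equations of state).** *Put $\mathcal E=(\tau/V)\big[\mu\Lambda(\mu)+\varepsilon^{-10/11}\mu^{25/11}\big]$. For radiation,*
$$A=\frac{\pi^2V}{30}\,\frac{(k_BT_A)^4}{a^3}\,\big(1+O(\mathcal E)\big).$$
*For $N$ Maxwell–Boltzmann particles, $A=3Nk_BT_A\,(1+O(\mathcal E))$ whenever $\mathcal E$ is below an absolute constant.*

*Proof.* Apply Theorem 1 to $\sum_{i\ge1} f(\mu x_i)=-\int\mathcal N(k)\,\mu f'(\mu k)\,dk$, with $f(y)=y/(e^y-1)$, $e^{-y}$ and $ye^{-y}$. In each case $|f'(y)|\le Ce^{-y/2}/y$. The three sums equal $\pi^2V/30\mu^3$, $V/\pi^2\mu^3$ and $3V/\pi^2\mu^3$, each up to a factor $1+O(\mathcal E)$.

The first sum is $\mu X$ for radiation. The ratio of the third to the second is $\mu X/N$ in the canonical ensemble. ∎

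## 5 Maximal entropy over spherically symmetric slices

Define
$$S_{\max}=\sup_{\Sigma\in\mathcal S(\tau,\varepsilon)}S(\Sigma),\qquad \eta=\frac{\tau}{X\varepsilon^{8/5}} .$$
We take $\tau\le X$, since the evaporation time corresponds to $\tau$ of order $X$.

**Theorem 2 (Maximal areal entropy).** *There are absolute constants $\eta_0,\varepsilon_0\in(0,\frac12]$ such that the following holds for $\varepsilon\le\varepsilon_0$, $1\le\tau\le X$ and all Robin data in $[0,\infty]$.*

*(a) If $\eta\le\eta_0$, then*
$$S_{\max}=\frac43\Big(\frac{\pi^2V_*}{30}\Big)^{1/4}X^{3/4}\Big[1+O\Big(\Big(\frac\tau X\Big)^{1/4}\log\frac X\tau+\frac{\eta^{25/44}}{\tau}\Big)\Big],$$
*where $V_*=\frac{3\sqrt3\pi}{4}\tau+O(1)$.*

*(b) If $\eta\ge\eta_0$, then*
$$S_{\max}\asymp\tau^{11/19}\varepsilon^{-10/19}X^{8/19}\asymp\eta^{25/76}\,S_{\rm W}(V_*).$$

By (b), the range in (a) can be enlarged by at most a constant factor.

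### 5.1 Early times: proof of part (a)

Let
$$\mu_*=\Big(\frac{\pi^2V_*}{30X}\Big)^{1/4}\asymp\Big(\frac\tau X\Big)^{1/4}=\eta^{1/4}\varepsilon^{2/5},$$
so that $S_{\rm W}(V_*)=\frac43\mu_*X$.

*Lower bound.* Take a slice with $V\ge V_*/2$. For $\mu\ge2\mu_*$, the term $\mu X$ in (5) already exceeds $S_{\rm W}(V_*)$. For $\mu\le2\mu_*$, (11) and the monotonicity of $\mu\Lambda(\mu)$ give
$$\log Z\ge\frac{\pi^2V}{90\mu^3}\big(1-C\mu_*\Lambda(\mu_*)\big).$$
Hence $S(\Sigma)\ge S_{\rm W}(V)\,(1-C\mu_*\Lambda(\mu_*))$. Now let $V\to V_*$.

*Upper bound.* Evaluate (5) at $\mu_*$. For the $s$-wave, use (9) when $k<\varepsilon^{5/4}$ and (10) otherwise. The first range contributes $O(\tau)$. The constant term of (10) contributes at most
$$C\tau\log\big(1+\mu_*^{-1}\varepsilon^{-5/4}\big)\le C\tau\Lambda(\mu_*),$$
because $\mu_*\le C\varepsilon^{2/5}$. Together with Lemma 3 and $\varepsilon^{-10/11}\mu_*^{25/11}\asymp\eta^{25/44}$, this gives
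$$\log Z(\mu_*)\le\frac{\pi^2}{90\mu_*^3}\big(V+C_1\eta^{25/44}s_<\big)+C\tau\frac{\Lambda(\mu_*)}{\mu_*^2},$$
with an absolute constant $C_1$.

Choose $\eta_0$ so that $C_1\eta_0^{25/44}\le2$. By (4), the volume lost at small radius then compensates the extra $s$-waves:
$$V+C_1\eta^{25/44}s_<\le V_*+\tfrac{15}2C_1\eta^{25/44}.$$
Adding $\mu_*X$ and using $V_*\asymp\tau$ proves (a). ∎

### 5.2 Late times: proof of part (b)

The lower bound comes from a chain of dumbbells, as in Cheeger's construction of small eigenvalues [12]. Here the spacelike condition limits how many bulbs fit into a given advanced time.

**Lemma 5 (Corrugated slices).** *Let $\varepsilon<R\le\frac12$ and $n:=\tau/R^2\ge80$. Some slice in $\mathcal S(\tau,\varepsilon)$ has at least $n/40$ retained modes with $x<3\varepsilon^{5/4}R^{-11/4}$.*

*Proof.* Build a cell from five consecutive parts:

1. a neck at $r=\varepsilon$, with $\Delta v=R^2/2$;
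2. a ramp up to $r=R$, with $dr/dv=F/4$;
3. a bulb at $r=R$, with $\Delta v=R^2$;
4. a ramp down to $r=\varepsilon$, with $dr/dv=-F/4$;
5. a second neck equal to the first.

Every part is spacelike, since $F+2\,dr/dv>0$. As $F\ge1/(2r)$, each ramp takes $\Delta v\le4R^2$, so a cell takes at most $10R^2$. Join $\lfloor n/20\rfloor$ cells and continue to the horizon with $dr/dv=2$. The total time is at most $\tau/2+\frac12\le\tau$.

On each cell let $u=1$ on the bulb and ramps, and let $u$ fall linearly to zero across the necks. Each neck has length at least $R^2/(2\sqrt{2\varepsilon})$. Thus
$$\int r^2u'^2d\rho\le\frac{4\sqrt2\,\varepsilon^{5/2}}{R^2},\qquad\int r^2u^2d\rho\ge\frac{R^{7/2}}{\sqrt2}.$$
These functions have disjoint supports and vanish on $\partial\Sigma$. By min–max there are $\lfloor n/20\rfloor$ eigenvalues not exceeding $8\varepsilon^{5/2}R^{-11/2}$. Omitting the lowest leaves at least $n/40$. ∎

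Now take $R=\eta^{4/19}\varepsilon^{3/5}$. Then
$$n=\frac\tau{R^2}=\tau^{11/19}\varepsilon^{-10/19}X^{8/19},\qquad\varepsilon^{5/4}R^{-11/4}=\frac Xn .$$
The conditions $\eta\ge\eta_0$ and $1\le\tau\le X$ imply
$$\eta_0^{4/19}\varepsilon^{3/5}\le R\le\varepsilon^{5/19},\qquad n\ge\varepsilon^{-10/19}.$$
Lemma 5 therefore applies if $\varepsilon_0$ is small enough. Using (7) with $j=\lceil n/40\rceil$ gives $S_{\max}\ge(n/40)\log2$.

For the upper bound, $\mu^{-2}\Lambda(\mu)\le C(\mu^{-3}+\mu^{-8/11})$. Hence (5) and (11) give, on every slice,
$$S(\Sigma)\le\mu X+C\tau\mu^{-3}+C\tau\varepsilon^{-10/11}\mu^{-8/11}.$$
At $\mu=n/X=\eta^{11/19}\varepsilon^{2/5}$, the three terms are $n$, $Cn\eta^{-25/19}$ and $Cn$. Thus $S_{\max}\asymp n$. Finally, $S_{\rm W}(V_*)\asymp\tau^{1/4}X^{3/4}=n\eta^{-25/76}$. ∎

## 6 Monotone slices: an explicit first-order transition

Both geometries in [3] have monotone radius. Let $\mathcal G(\tau,\varepsilon)\subset\mathcal S(\tau,\varepsilon)$ consist of the slices with $r'\ge0$. In this class all constants can be found.

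**Theorem 3 (Monotone slices).** *Put*
$$\mu_c=\pi\Big(\frac{\sqrt3}{20}\Big)^{1/2}\varepsilon^{1/4},\qquad\tau_c=\frac{3\sqrt3\,\pi}{10}\,\varepsilon X .$$
*As $\varepsilon\to0$ and $\tau\to\infty$, uniformly in $X\ge\tau$ and in the Robin data,*
$$\sup_{\mathcal G(\tau,\varepsilon)}S=(1+o(1))\,\mu_cX\,\Psi\Big(\frac\tau{\tau_c}\Big),\qquad
\Psi(\xi)=\begin{cases}\frac43(3\xi)^{1/4},&\xi\le\frac13,\\[2pt]1+\xi,&\frac13\le\xi\le1,\\[2pt]2\sqrt\xi,&\xi\ge1.\end{cases}$$

*Proof.* Set
$$\alpha=\frac{\sqrt3\,\pi^3}{120},\qquad\beta=\frac{\pi}{6\sqrt\varepsilon},\qquad P(\mu)=\max(\alpha\mu^{-3},\beta\mu^{-1}).$$
Then $\mu_c^2=\alpha/\beta$ and $\tau_c=\alpha X/\beta^2$. Direct minimization gives
$$\widehat S:=\min_\mu\,[\mu X+\tau P(\mu)]=\mu_cX\,\Psi(\tau/\tau_c).$$
In the three ranges, the minimizer $\hat\mu$ is $(3\alpha\tau/X)^{1/4}$, $\mu_c$ and $(\beta\tau/X)^{1/2}$. In each case
$$\hat\mu X/3\le\tau P(\hat\mu)\le\hat\mu X. \tag{12}$$
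Since $\tau\le X$, it follows that $\hat\mu\le C\varepsilon^{-1/4}$.

*Step 1: the partition function.* We claim that, for $\mu\le5\hat\mu$ and uniformly on $\mathcal G(\tau,\varepsilon)$,
$$\log Z=\int p\,d\rho+o(\tau P),\qquad p(r)=\frac{\alpha r^2}{\nu\mu^3}+\frac\pi{6\mu}. \tag{13}$$

Lemma 3 supplies the first term of $p$, with error $C\tau\mu^{-2}\Lambda(\mu)$. For $\mu\le\varepsilon^{1/4}$ this is $o(\tau\alpha\mu^{-3})$. For $\mu\ge\varepsilon^{1/4}$ it is $o(\tau\beta\mu^{-1})$.

For the $s$-wave, Lemma 2 with $m=0$ and the monotonicity of $r$ give
$$D(k):=\big|(n_0(k)-1)_+-kL/\pi\big|\le2+\pi^{-1}\log(1/\varepsilon).$$
For $k<k_0:=\varepsilon^{5/4}\tau^{-11/8}$, (9) and $L\le2\tau\varepsilon^{-1/2}$ also give $D(k)\le C(k/k_0)^{8/11}$. By (5), the $s$-wave therefore contributes $\pi L/6\mu$, with an error at most
$$C\log(1/\varepsilon)\,\log\big(2+1/(\mu k_0)\big).$$
This is $o(\tau P)$, because $\varepsilon^{-1/4}(1+\mu^{-1})\le CP(\mu)$ in our range. This proves (13).

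*Step 2: upper bound.* We have
$$p\sqrt F\le\begin{cases}\varepsilon^{3/4}\alpha/(\nu\mu^3)+\beta/\mu,&\varepsilon\le r\le\sqrt\varepsilon,\\[2pt] \alpha/\mu^3+\varepsilon^{1/4}\beta/\mu,&r\ge\sqrt\varepsilon .\end{cases}$$
So (3) applies with $K=(1+C\varepsilon^{1/4})P$. As $p\le CP$, it gives
$$\int p\,d\rho\le K\tau+CP=(1+o(1))\,\tau P .$$
Evaluating (5) at $\hat\mu$ yields $S(\Sigma)\le(1+o(1))\widehat S$.

*Step 3: lower bound.* Let the slice follow $r=\varepsilon$ for a time $\theta(\tau-1)$ and $r=\frac34$ for a time $(1-\theta)(\tau-1)$. Join these cylinders to each other, and to the horizon, with $dr/dv=1$. By (13),
$$\log Z\ge\tau P_\theta(\mu)-o(\tau P),\qquad P_\theta=(1-\theta)\alpha\mu^{-3}+\theta\beta\mu^{-1}.$$
Choose $\theta=0$, $\frac12(3-\tau_c/\tau)$ and $1$ in the three ranges. Then the convex function $\mu X+\tau P_\theta(\mu)$ is stationary at $\hat\mu$, with value $\widehat S$.

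It remains to bound $\mu X+\log Z$ from below for every $\mu$.

- For $\hat\mu/5\le\mu\le5\hat\mu$, we have $P(\mu)\le125P(\hat\mu)$, so $\mu X+\log Z\ge(1-o(1))\widehat S$.
- For $\mu>5\hat\mu$, (12) gives $\mu X>\widehat S$.
- For $\mu<\hat\mu/5$, monotonicity gives $\log Z(\mu)\ge\log Z(\hat\mu/5)\ge(5-o(1))\tau P(\hat\mu)$. This exceeds $\widehat S$ by (12).

Hence $S(\Sigma)\ge(1-o(1))\widehat S$. ∎

**Remark (The three regimes).** The first branch is the $A^{3/4}$ law on the maximal-volume cylinder. The third is a one-dimensional gas in a thin tube at the cutoff, with $S\simeq(2\pi\tau X/3)^{1/2}\varepsilon^{-1/4}$. On the middle branch the two cylinders coexist. At fixed $\tau$ and $\varepsilon$, the areal temperature is then pinned at $k_BT_A=a/\mu_c$, and the entropy is an affine function of the area.

## 7 The role of symmetry and comparison with $S_{\rm BH}$

Neither restriction in Theorem 2 can be dropped. Part (b) gives $S_{\max}\to\infty$ as $\varepsilon\to0$ at fixed $X$ and $\tau$. Spherical symmetry is needed even far from the singularity. The proof uses nearly null corrugations; related corrugations appear in Lorentzian embedding problems [13].

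**Theorem 4 (No bound without spherical symmetry).** *Fix $X>0$. Among smooth axisymmetric spacelike hypersurfaces in $\{r\ge\frac12,\ 0\le v\le1\}$, bounded by two fixed round spheres with one on the horizon, the supremum of $S$ is infinite.*

*Proof.* Start from a smooth slice in $\mathcal S(1,\frac12)$ that contains a piece of the cylinder $r=\frac34$. With the Schwarzschild coordinate $t$ and $\zeta=\int_{3/4}^r dr/(r\sqrt F)$, the metric near this piece is
$$g=r^2(-d\zeta^2+d\vartheta^2+\sin^2\!\vartheta\,d\varphi^2)+F\,dt^2 .$$

Fix $j$. Choose $j+1$ smooth functions $u_i(t)$ with disjoint supports inside the cylinder, each equal to $1$ on a band. Choose a smooth $\chi(t)\in[0,1]$, supported inside the cylinder, that equals $1$ near every $\operatorname{supp}u_i'$ and vanishes on a part of each band.

For small $\delta>0$, take a rounded sawtooth $\phi\in C_c^\infty(0,\pi)$ with $|\phi|\le\delta$ and $\phi'^2\le1-\delta$, the latter being an equality outside a set of measure $\delta$. Replace the cylinder by the graph $\zeta=\chi(t)\phi(\vartheta)$. The $(t,\vartheta)$ block of the induced metric has a positive $\vartheta\vartheta$ entry and determinant
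$$r^2\big[F(1-\chi^2\phi'^2)-r^2\chi'^2\phi^2\big].$$
The first term in brackets is at least $F\delta$, and the second is at most a fixed multiple of $\delta^2$. The graph is therefore spacelike for small $\delta$.

Since $\chi=1$ near $\operatorname{supp}u_i'$,
$$\int|\nabla u_i|^2dV=2\pi\iint r^2F^{-1/2}\sqrt{1-\phi'^2}\;u_i'^2\sin\vartheta\,d\vartheta\,dt\longrightarrow0\qquad(\delta\to0).$$
The norms of the $u_i$ stay bounded below, owing to the undeformed parts of the bands. Thus $x_j\to0$, and (7) gives $S\ge j\log2$ for small $\delta$. Since $j$ is arbitrary, the supremum is infinite. ∎

**Comparison with the Bekenstein–Hawking term.** Theorem 2(b) can be written as
$$\frac{S_{\max}}{S_{\rm BH}}\asymp\Big(\frac{\tau}{X\varepsilon^{10/11}}\Big)^{11/19}.$$
For monotone slices, Theorem 3 shows that the maximum reaches $S_{\rm BH}$ at $\tau\simeq6\pi\sqrt\varepsilon\,X$.

The spacetime curvature becomes Planckian at $\varepsilon\asymp X^{-1/3}$. With this cutoff, and in Planck units, the orders of magnitude are as follows.

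| Class of slices | $A^{3/4}$ law gives the maximum until | Maximum reaches $S_{\rm BH}$ at |
|---|---|---|
| Monotone | $v\sim M^{7/3}$ | $v\sim M^{8/3}$ |
| Spherically symmetric | $v\sim M^{29/15}$ | $v\sim M^{79/33}$ |
| Axisymmetric | never | already by $v\sim M$ |

All these times are far below the evaporation time $v\sim M^3$.

## 8 Summary and Outlook

We have extended the fixed-slice asymptotics of areal thermodynamics to estimates that hold on all spherically symmetric slices at once, and used them to maximize the entropy.

**Main results.**

1. The Weyl law and both equations of state hold with remainders that are uniform in the slice and in the Robin data.
2. The $A^{3/4}$ law with the Christodoulou–Rovelli volume gives the maximal entropy until $\tau$ is of order $X\varepsilon^{8/5}$. After that, the exponent at fixed $\tau$ and $\varepsilon$ is $8/19$.
3. For monotone slices the asymptotic maximum is explicit and has a first-order transition.
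4. The areal entropy is not subleading to $S_{\rm BH}$ uniformly in the slice. Without spherical symmetry it is unbounded.

These are statements about the model of [3], whose single-particle levels are those of the intrinsic Laplacian of the slice. We have not included the time dependence of the interior or local backreaction. We do not identify $S$ with the physical entropy of the black hole.

**Outlook.**

1. **The corrugated regime.** Theorem 2(b) determines the exponents but not the leading constant. Finding it appears to require optimizing a chain of masses and springs, with bulbs as masses and necks as springs.
2. **The logarithm.** We do not know whether the factor $\log(2+k)$ in Theorem 1 can be removed.
3. **Bounded extrinsic curvature.** The surfaces in Theorem 4 are sharply bent. A bound on extrinsic curvature may give a finite maximum without symmetry.

## Appendix: Proof of Lemma 2

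Let $u$ solve $(r^2u')'=-(w^2-m^2)u$ with the boundary condition at the left end of $I$. Put $Q=r\sqrt{w^2-m^2}>0$, and define a continuous angle by
$$\tan\Theta=\frac{Qu}{r^2u'} .$$
It starts at $0$ for Dirichlet data and at $\pi/2$ for Neumann data. Differentiation gives
$$\Theta'=\frac{\sqrt{w^2-m^2}}{r}+\frac{Q'}{2Q}\sin2\Theta .$$

Let $\Delta\Theta$ be the increase of $\Theta$ across $I$. The angle $\Theta$ passes the multiples of $\pi/2$ exactly when the ordinary Prüfer angle does. By Sturm's oscillation theorem [14], the number of eigenvalues with $x<k$ is therefore $\lceil\Delta\Theta/\pi\rceil-1$ in the Dirichlet case and $\lceil\Delta\Theta/\pi\rceil$ in the Neumann case. Both differ from $\Delta\Theta/\pi$ by at most $1$. Finally,
$$\frac{|Q'|}{2Q}=\frac{|r'|}{2r}\Big(1+\frac{w^2}{w^2-m^2}\Big)\le\frac{|r'|}{r}\,\frac{w}{w-m}=\frac{k\,|r'|}{w-m}.$$
Integrating over $I$ proves the lemma. ∎
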